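\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{claim}{Claim}
\newtheorem{corollary}{Corollary}

\newcommand{\F}{\mathcal{F}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\mangle}{\measuredangle}
\DeclareMathOperator{\cell}{cell}
\DeclareMathOperator{\area}{area}

\begin{document}

\title{A short proof of the generalization of Thue's theorem to packings of non-equal discs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Pinchasi and Wolansky proved that Thue's density bound $\frac{\pi}{2\sqrt3}$
remains valid for discs of different sizes, provided that no radius exceeds half
the distance from its center to any other center. We give a short proof with no
case analysis. Every disc is enlarged by the factor $\frac{2}{\sqrt3}$, and the
overlaps are cut along their common chords. The law of cosines, the law of sines,
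and the concavity of the sine then show that what remains of each enlarged disc
has at least the area of its inscribed regular hexagon.
\end{abstract}

\section{Introduction}

A \emph{disc} is a closed circular disc of positive radius in the plane, unless it
is said to be open. Discs with pairwise disjoint interiors form a \emph{packing}.
Write $\B_n$ for the ball of radius $n$ about the origin. The \emph{density} of a
packing $\F$ is
$$
\limsup_{n\to\infty}\frac{\area\left(\B_n\cap\bigcup\F\right)}{\area(\B_n)} .
$$
Squares may be used in place of balls, and we treat both conventions.

Thue's theorem \cite{Th10}, whose first generally accepted proof is due to
L.~Fejes T\'oth \cite{FT43}, says that congruent discs cannot be packed with
density above $\frac{\pi}{2\sqrt3}$, the density of the hexagonal packing. Short
proofs can be found in \cite{CW10, H00}. When the radii are unrestricted, small
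discs can fill the gaps and the bound fails. Blind \cite{B69} showed that it
survives if the ratio of any two radii is at least $0.743$. Pinchasi and Wolansky
\cite{PW14} found a condition of another kind, which allows all ratios: any two
discs of the family, with centers $O,O'$ and radii $r,r'$, should satisfy
\begin{equation}\label{eq:sep}
|OO'|\geq 2\max(r,r').
\end{equation}
In other words, after a disc is doubled about its center, no other center lies in
its interior. Every such family is a packing, and every packing of congruent discs
is such a family.

Following \cite{PW14}, call $\F$ \emph{locally finite} if only finitely many of
its discs are contained in any given bounded set. Say that it has
\emph{sub-linear radii growth} if the largest radius among its discs contained in
$\B_n$ is $o(n)$.

\begin{theorem}[Pinchasi and Wolansky]\label{theorem:main}
A locally finite family of discs that has sub-linear radii growth and satisfies
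\eqref{eq:sep} has density at most $\frac{\pi}{2\sqrt3}$.
\end{theorem}

We derive the theorem from the following local statement. The number
$2\sqrt3\,r^2$ in it is the area of the regular hexagon circumscribed about a disc
of radius $r$.

\begin{proposition}\label{prop:cells}
For every finite family $\F$ satisfying \eqref{eq:sep} there are pairwise disjoint
measurable sets $\cell(D)$, $D\in\F$, with the following property. If $D$ has
center $O$ and radius $r$, then $\cell(D)$ lies within distance
$\frac{2r}{\sqrt3}$ of $O$, and
$$
\area(\cell(D))\geq 2\sqrt3\,r^2 .
$$
\end{proposition}

The proof in \cite{PW14} uses different, polygonal cells. It estimates their area
by deforming triples of discs, through a chain of monotonicity arguments and three
main cases. Theorem \ref{theorem:main} can also be deduced from work on
\emph{generalized Minkowski arrangements of order $\mu$}. These are families in
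which two discs of radii $R\geq R'$ always have centers at least $R+\mu R'$ apart.
Enlarging our discs by $\frac{2}{\sqrt3}$ produces such an arrangement with
$\mu=\sqrt3-1$. B\"or\"oczky and Szab\'o \cite{BS02} found the maximum density of
these arrangements for radii bounded away from $0$ and $\infty$. Kadlicsk\'o and
L\'angi \cite[Theorem 1]{KL23} proved an area inequality for finite arrangements,
and this inequality implies Theorem \ref{theorem:main}. Their result is more
general, but its proof is much longer and includes a numerical verification by
computer. None of these results is used below.

The closest predecessor of our argument is the proof of Thue's theorem for
congruent discs given by Hales \cite{H00}, which builds on an idea of Rogers
\cite{R58}. From it we take the enlargement by $\frac{2}{\sqrt3}$, and the plan of
showing that the enlarged discs overlap only in pairs and only along short arcs.
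Separating unequal discs by common chords is also classical, being the
construction behind the power diagram. Our contribution is to notice that
\eqref{eq:sep} gives both facts about the overlaps with no information on the
ratios of the radii (Claims \ref{claim:triangle} and \ref{claim:arcs}). The
unequal case is then no harder than the equal one.

\section{Entropy approximation}

This section is not needed for the proof of Theorem \ref{theorem:main}. It shows
that the new cells also serve the application to entropy in \cite{PW14}.

For a compactly supported probability measure $\mu$ in the plane, put
$E(\mu)=\int\rho\ln\rho$ if $\mu$ has a density $\rho$, and $E(\mu)=+\infty$
otherwise. For a set $X=\{x_1,\dots,x_N\}$ of $N\geq2$ points, let
$r_i=\frac12\min_{j\neq i}|x_i-x_j|$ and
$$
\mathcal{E}(X)=-\frac1N\sum_{i=1}^N\ln\left(2\sqrt3\,N r_i^2\right).
$$
It is stated in \cite{PW14}, with a sketch of a proof, that $\mathcal{E}$ is a
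$\Gamma$-approximation of $E$. The half of that statement which depends on the
packing bound is the following.

\begin{corollary}
Let $\Omega$ be compact, and let $X_N\subset\Omega$ be sets of $N$ points whose
uniform probability measures $\mu_N$ converge weakly to $\mu$. Then
$\liminf_{N\to\infty}\mathcal{E}(X_N)\geq E(\mu)$.
\end{corollary}

\begin{proof}
The discs with centers $x_i\in X_N$ and radii $r_i$ satisfy \eqref{eq:sep}. Their
cells $C_i$ lie in the compact set $\Omega'$ of points within distance
$\operatorname{diam}\Omega$ of $\Omega$. Define $\nu_N$ by spreading mass
$\frac1N$ uniformly over each $C_i$. By Proposition \ref{prop:cells},
$$
E(\nu_N)=-\frac1N\sum_i\ln\left(N\area(C_i)\right)\leq\mathcal{E}(X_N).
$$
Also $2\sqrt3\sum_i r_i^2\leq\area(\Omega')$, so $\frac1N\sum_i r_i\to0$ by the
Cauchy--Schwarz inequality. Hence $\int\phi\,d\nu_N-\int\phi\,d\mu_N\to0$ for every
Lipschitz function $\phi$, and $\nu_N$ converges weakly to $\mu$. The result
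follows because $E$ is weakly lower semicontinuous on the probability measures on
$\Omega'$ (see \cite[Lemma 1.4.3]{DE97}).
\end{proof}

\section{Proof of Theorem \ref{theorem:main}}

We first check that Proposition \ref{prop:cells} implies the theorem. Fix a disc
of $\F$, with center $O_0$ at distance $a$ from the origin. If any other disc of
$\F$, with center $O$ and radius $r$, meets $\B_n$, then
$2r\leq|OO_0|\leq r+n+a$, and so $r\leq n+a$. For large $n$, all the discs that
meet $\B_n$ are therefore contained in $\B_{4n}$. By the hypotheses they form a
finite family $\F_n$, and their largest radius $m$ is $o(n)$. The cells of the
family $\F_n$ are disjoint and lie within distance $3m$ of $\B_n$. Thus
$$
\area\left(\B_n\cap\bigcup\F\right)
\leq\frac{\pi}{2\sqrt3}\sum_{D\in\F_n}\area(\cell(D))
\leq\frac{\pi}{2\sqrt3}\area(\B_{n+3m}).
$$
Dividing by $\area(\B_n)$ and letting $n\to\infty$ gives the theorem. The same
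estimate applies to the square $[-n,n]^2$, since the discs that meet it belong to
$\F_{2n}$ and so have radii $o(n)$.

\subsection*{The cells}

From now on $\F$ is a finite family satisfying \eqref{eq:sep}. For $D\in\F$ with
center $O$ and radius $r$, let $\widehat D$ be the \emph{open} disc with center
$O$ and radius $R=\frac{2r}{\sqrt3}$. We use primes for the corresponding objects
of other discs. Condition \eqref{eq:sep} becomes
\begin{equation}\label{eq:big}
R,\,R'\leq\frac{|OO'|}{\sqrt3}.
\end{equation}

Call two distinct discs $D,D'\in\F$ \emph{neighbors} if $\widehat D$ and
$\widehat{D'}$ intersect. By \eqref{eq:big} neither of these contains the other, so
their boundary circles cross at two points. The chord joining these points divides
the lens $\widehat D\cap\widehat{D'}$ into two circular segments. Let $S(D,D')$ be
the one bounded by the arc $\partial\widehat D\cap\widehat{D'}$, and let
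$S(D',D)$ be the other one. The points of the lens on the chord are included in
both. Define
$$
\cell(D)=\widehat D\setminus\bigcup_{D'}S(D,D'),
$$
where $D'$ runs over the neighbors of $D$. Every point of
$\widehat D\cap\widehat{D'}$ has been removed from $\widehat D$ or from
$\widehat{D'}$, so the cells are pairwise disjoint. Since
$\cell(D)\subset\widehat D$, only the area bound remains to be proved.

\begin{claim}\label{claim:triangle}
Let $O\neq O'$, and let $P$ be a point with
$|PO|,|PO'|\leq\frac{|OO'|}{\sqrt3}$. Then
$$
\mangle OPO'\geq\frac{2\pi}{3}
\qquad\text{and}\qquad
\mangle POO'\leq\frac{\pi}{6}.
$$
The first inequality is strict if $|PO|$ or $|PO'|$ is less than
$\frac{|OO'|}{\sqrt3}$.
\end{claim}

\begin{proof}
Put $s=|PO|$, $t=|PO'|$, and $d=|OO'|$. Both $s$ and $t$ are positive, because
$s+t\geq d$ and $s,t<d$. We have $s^2+st+t^2\leq d^2$, with equality only if
$s=t=\frac{d}{\sqrt3}$. By the law of cosines,
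$$
\cos\mangle OPO'=\frac{s^2+t^2-d^2}{2st}\leq-\frac12,
$$
with equality only in that case. In particular $\mangle POO'$ is less than
$\frac\pi2$, and by the law of sines
\[
\sin\mangle POO'=\frac td\,\sin\mangle OPO'
\leq\frac1{\sqrt3}\cdot\frac{\sqrt3}{2}=\frac12 . \qedhere
\]
\end{proof}

\begin{claim}\label{claim:arcs}
Fix $D\in\F$. The arcs $\partial\widehat D\cap\widehat{D'}$, where $D'$ runs over
the neighbors of $D$, are pairwise disjoint. Each of them subtends an angle of at
most $\frac\pi3$ at $O$.
\end{claim}

\begin{proof}
Suppose that a point $P$ lies on the arcs of two neighbors $D'$ and $D''$. Then
$|PO|=R$, $|PO'|<R'$, and $|PO''|<R''$. By \eqref{eq:big} and Claim
\ref{claim:triangle}, any two of the rays $PO$, $PO'$, $PO''$ form an angle greater
than $\frac{2\pi}{3}$. This is impossible for three rays from one point.

Now let $P$ be an endpoint of the arc of $D'$, so that $|PO|=R$ and $|PO'|=R'$.
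The ray $OO'$ bisects the arc, which therefore subtends the angle
$2\mangle POO'$. By \eqref{eq:big} and Claim \ref{claim:triangle}, this is at most
$\frac\pi3$.
\end{proof}

\subsection*{Concluding the proof}

Let $\theta_1,\dots,\theta_k$, where $k\geq0$, be the angles subtended by the arcs
in Claim \ref{claim:arcs}. Then $\theta_j\leq\frac\pi3$ and
$\sum_j\theta_j\leq2\pi$. The segment removed from $\widehat D$ along the $j$-th
arc has area $\frac{R^2}{2}(\theta_j-\sin\theta_j)$. Since the sine is concave on
$[0,\frac\pi3]$, we have $\sin\theta_j\geq\kappa\theta_j$, where
$$
\kappa=\frac{\sin(\pi/3)}{\pi/3}=\frac{3\sqrt3}{2\pi}<1 .
$$
Consequently,
$$
\area(\cell(D))\geq\pi R^2-\frac{R^2}{2}(1-\kappa)\sum_j\theta_j
\geq\kappa\pi R^2=2\sqrt3\,r^2 .
$$
This proves Proposition \ref{prop:cells}, and with it Theorem
\ref{theorem:main}. \qed

\end{document}
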